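\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\uE}{\overline{E}}
\newcommand{\uT}{\overline{\mathrm{T}}{}}
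\newcommand{\one}{\mathbf{1}}
\newcommand{\acc}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\gacc}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Every finite Markov set-chain is asymptotically periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be any non-empty compact set of transition matrices on $d$ states, and $\T^n$ the set of products of $n$ of its elements. We prove that $\T^n$ converges in the Hausdorff metric to a periodic cycle of sets. No scrambling, irreducibility or convexity is assumed, and the rows need not be separately specified. The same holds when each matrix may be chosen in the light of partial information about the past. The theorem therefore covers Markov set-chains, imprecise Markov chains and partially observable decision processes with terminal rewards. We characterise the period by an accessibility relation between colourings of the state set, and show that the largest possible period is $\exp(d^{(1/2+o(1))d})$. We also give necessary and sufficient conditions for convergence to a limit that does not depend on the initial state, and prove that no algorithm can decide whether they hold.
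\end{abstract}

\maketitle

\section{Introduction}
The powers of a transition matrix on a finite state set always settle into a periodic cycle. This is the part of the Perron--Frobenius theory of Markov chains that needs no hypotheses. Regularity only serves to ensure that the cycle has length one and that the initial state is forgotten. We ask what remains of this picture when the transition matrix is only known to belong to some set, within which it may vary from step to step.

The question has mainly been studied along two lines. The first is the theory of \emph{Markov set-chains}, where Hartfiel~\cite{hartfiel} and \v{S}kulj~\cite{skulj} obtained convergence from conditions that make all long products contract. The second was opened by De Cooman, Hermans and Quaeghebeur~\cite{dchq}. They let each row of the matrix vary in its own credal set, and proved convergence for \emph{regularly absorbing} chains by means of upper transition operators. They also raised the question of what the periodic behaviour looks like when their condition fails. For such operators a good deal is known: see \cite{hermans} for ergodicity, \cite{debock} for convergence, \cite{sangalli} for stationary distributions, and Akian and Gaubert~\cite{akian} for periods.

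The second line depends on the rows being separately specified. This fails when one uncertain parameter affects the transitions out of two different states. Even where it holds, the upper transition operator does not determine the sets of $n$-step matrices row by row \cite[Section~5]{dchq}. We know of no earlier description of the limit behaviour of an arbitrary set-chain.

We show here that asymptotic periodicity holds without any hypotheses, with a period bounded in terms of the number of states alone. We prove this for a model in which the choice of matrix may depend on signals emitted by the system. The two lines of work correspond to no information and full information, and partially observable Markov decision processes lie in between. For those processes the convergence of time-\emph{averaged} values is a theorem of Rosenberg, Solan and Vieille~\cite{rosenberg}; our result concerns values at a single time.

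The remainder of this Introduction recalls set-chains and the two theorems that we build on. Sections~\ref{sec:model} and~\ref{sec:recursion} introduce the model and its backwards recursion, and Section~\ref{sec:access} the accessibility relation that governs it. The main results are in Section~\ref{sec:convergence}. Section~\ref{sec:examples} constructs chains with very long periods and shows that two natural variants of the main theorem are false. The proofs are collected in the Appendix.

\subsection{A short account of Markov set-chains}
Let $\X$ be a set of $d$ states, $\Sigma$ the simplex of mass functions on $\X$, written as row vectors, and $\N=\{1,2,\dots\}$. We write $\delta_x$ for the point mass at $x$ and $\one$ for the column of ones. A \emph{Markov set-chain} is given by a non-empty compact set $\T$ of transition (row-stochastic) matrices. With products of sets taken element by element,
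\[
\T^n=\{T_1T_2\cdots T_n\colon T_1,\dots,T_n\in\T\}.
\]
If the initial mass function ranges over a non-empty compact set $\M_0\subseteq\Sigma$, then the mass function at time $n$ ranges over $\M_0\T^n$. Convergence of compact sets always refers to the Hausdorff metric, which we denote by $\dist$.

The set $\T$ has \emph{separately specified rows} if it consists of all matrices whose row $x$ belongs to a given closed convex set, for each $x\in\X$. In that case the \emph{upper transition operator} $\uT h(x)=\max_{T\in\T}Th(x)$ satisfies $\uT^nh(x)=\max_{T\in\T^n}Th(x)$ for all $h\in\R^\X$ \cite{dchq}. For general $\T$ this identity fails.

\subsection{Two Perron--Frobenius theorems}
Call $\T$ \emph{product scrambling} if there is an $n$ such that any two rows of any matrix in $\T^n$ have intersecting supports.

\begin{theorem}[{Hartfiel \cite[Section~3.2]{hartfiel}}]\label{thm:hartfiel}
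If $\T$ is product scrambling, then $\M_0\T^n$ converges to a set that does not depend on $\M_0$.
\end{theorem}

\begin{theorem}[{Akian and Gaubert \cite[Theorem~1.1]{akian}}]\label{thm:ag}
If $\T$ has separately specified rows, then there is a permutation of $d$ objects whose order $p$ is such that $\uT^{np}h$ converges for every $h\in\R^\X$.
\end{theorem}

For polytopes the second result goes back to Schweitzer and Federgruen~\cite{schweitzer}. The general proof rests on the fact that bounded orbits of sup-norm non-expansive maps on $\R^d$ are asymptotically periodic \cite{nussbaum,sine}. Multiplication by $\T$ is also non-expansive, but it acts on an infinite-dimensional space of compact sets. There, non-expansiveness does not imply periodicity, as Example~\ref{ex:positive} will show.

\section{Towards a common model: chains with signals}\label{sec:model}
Fix a non-empty finite set $\Sig$ of \emph{signals}. A \emph{move} is a family $M=(M_s)_{s\in\Sig}$ of non-negative $\X\times\X$ matrices whose sum is a transition matrix. The entry $M_s(x,y)$ is the probability of going from $x$ to $y$ while emitting $s$. A \emph{chain with signals}, or simply a \emph{chain}, is a non-empty compact set $\A$ of moves.

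A \emph{policy} $\sigma$ assigns a move $\sigma(w)\in\A$ to each finite string $w$ of signals, including the empty string $\square$. Together with $m\in\Sigma$, it determines a law for the states $X_0,X_1,\dots$ and the signals $Y_1,Y_2,\dots$:
\[
P^\sigma_m(X_{0:n}=x_{0:n},\,Y_{1:n}=s_{1:n})
=m(x_0)\prod_{i=1}^n\sigma(s_{1:i-1})_{s_i}(x_{i-1},x_i).
\]
We write $E^\sigma_m$ for the expectation, and use the subscript $x$ when $m=\delta_x$. The formula gives the following \emph{restart property}. Conditional on any history with $Y_{1:n}=w$ and $X_n=x$, the future has law $P_x^{\sigma_w}$, where $\sigma_w(v)=\sigma(wv)$.

Four familiar models are special cases.
\begin{enumerate}
\item With a single signal, $\A$ is a Markov set-chain $\T$.
\item Let $\T$ have separately specified rows and $\Sig=\X$. To $T\in\T$ associate the move for which $M_s$ keeps row $s$ of $T$ and is zero elsewhere. A policy then selects a transition mass function for every history of states. These are the compatible probability trees of the imprecise Markov chains in \cite{dchq}.
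\item A finite set $\A$ is a partially observable Markov decision process, with one move for each action.
\item A singleton $\A$ is a hidden Markov model, or partitioned transition matrix \cite{kaijser}.
\end{enumerate}

\section{Sensitivity analysis by backwards recursion}\label{sec:recursion}
Let $\LL_k$ be the space of maps $f\colon\X\to\R^k$, seen as $d\times k$ matrices. We use the $\ell_1$-norm $|\cdot|$ on $\R^k$ and on $\Sigma$, and put $\|f\|=\max_x|f(x)|$. A \emph{target} is a non-empty compact subset $\K$ of some $\LL_k$. The \emph{set transition operator} $\Phi$ maps targets to targets:
\begin{equation}\label{eq:phi}
\Phi\K=\Bigl\{\sum_{s\in\Sig}M_sf_s\colon M\in\A\text{ and }f_s\in\K\text{ for all }s\in\Sig\Bigr\}.
\end{equation}
For $k=1$ and finite $\A$ this is the recursion of Smallwood and Sondik~\cite{smallwood}.

\begin{proposition}\label{prop:concat}
The set $\Phi^n\K$ consists of all maps $x\mapsto E_x^\sigma(f_{Y_{1:n}}(X_n))$, where $\sigma$ is a policy and $f_w\in\K$ for each $w\in\Sig^n$. The operator $\Phi$ preserves inclusion, is non-expansive for $\dist$, and does not increase $\max_{f\in\K}\|f\|$.
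\end{proposition}

Taking the identity matrix $I\in\LL_d$, we see that the possible mass functions of $X_n$ form the set $\M_n=\M_0\Phi^n\{I\}$. For a set-chain, $\Phi^n\K=\T^n\K$. For a target $\K\subseteq\LL_1$ we define the \emph{upper expectation}
\begin{equation}\label{eq:upper}
\uE_n(\K\vert m)=\max_{f\in\Phi^n\K}mf=\max_\sigma E_m^\sigma\Bigl(\max_{h\in\K}\pi_nh\Bigr).
\end{equation}
Here the \emph{filter} $\pi_n$ is the conditional mass function of $X_n$ given $Y_{1:n}$. When $\K=\{h\}$, this is the usual upper expectation of $h(X_n)$.

\section{Accessibility relations between colourings}\label{sec:access}
Classical periods are read off from positive-probability paths between states. We need a different relation. It records which distinctions between states can be carried forward in time with arbitrarily little loss.

A \emph{colouring} is a map $c$ from a non-empty subset $\dom c$ of $\X$ to any set. Its values are called \emph{colours}. Its \emph{pattern} is the partition of $\dom c$ into colour classes. There are $B_{d+1}-1$ patterns, where the Bell number $B_n$ counts the partitions of a set of $n$ elements. We identify a non-empty set $A\subseteq\X$ with the colouring that has domain $A$ and constant value $1$.

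A \emph{plan} consists of a policy $\sigma$ and a \emph{cut} $V$: a finite set of non-empty signal strings such that every infinite signal sequence has exactly one prefix in $V$. The \emph{duration} $\tau\geq1$ is the length of that prefix. The plan \emph{takes $c$ to $c'$ with error $\epsilon$} if
\[
P_x^\sigma\bigl(c'(X_\tau)=c(x)\bigr)\geq1-\epsilon\quad\text{for all }x\in\dom c.
\]
Here and below, the event $c'(X_\tau)=c(x)$ includes the requirement $X_\tau\in\dom c'$. For a set-chain, a plan is just a non-empty finite sequence of matrices.

\begin{definition}\label{def:access}
For $n\in\Z$ we write $c\acc{n}c'$ if, for all $\epsilon>0$ and $\ell\in\N$, some plan whose duration is always congruent to $n$ modulo $\ell$ takes $c$ to $c'$ with error $\epsilon$. A colouring $c$ is \emph{recurrent} if $c\acc{0}c$. Its \emph{period} is then the least $n\in\N$ such that $c\acc{n}c$, or $\infty$ if there is none.
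\end{definition}

When one plan is carried out after another, the durations add, and by the restart property so do the errors. Hence $c\acc{n}c'$ and $c'\acc{n'}c''$ imply $c\acc{n+n'}c''$. Recurrence and period depend only on the pattern. For a precise chain, a cyclic subclass of a closed communication class is recurrent, and its period is the classical one.

Related notions occur elsewhere. Steering nearly all mass into a set is known as limit-sure synchronisation \cite{doyen}. Chatterjee, Saona and Ziliotto~\cite{chatterjee} partition the support of a belief according to long-run reward, and use the finiteness of the resulting \emph{super-supports} to construct finite-memory strategies. Our patterns play a similar part.

\section{Convergence for arbitrary chains}\label{sec:convergence}
\subsection{Asymptotic periodicity}

\begin{theorem}[Perron--Frobenius Theorem, Set Form]\label{thm:main}
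Consider any chain with signals on $d$ states. All its recurrent colourings have finite period. Let $p$ be the least common multiple of these periods.
\begin{enumerate}
\item[(i)] For every target $\K$, the sequence $\Phi^{np}\K$ converges as $n\to\infty$.
\item[(ii)] Every natural number with property \textup{(i)} is a multiple of $p$.
\item[(iii)] The number $p$ divides $d!\,q$, where $q$ is the order of some permutation of $B_{d+1}$ objects.
\end{enumerate}
In particular, for every non-empty compact set $\T$ of transition matrices, $p$ is the least natural number for which $\T^{np}$ converges.
\end{theorem}

We call $p$ the \emph{period of the chain}. The bound in (iii) does not depend on the number of moves or signals, nor on the size of the transition probabilities.

The proof has three steps. First, the limit points of $\Phi^n\K$ are parametrised by a compact group of `phases', as is usual for non-expansive dynamics \cite{dafermos}. This group could a priori be a circle or an odometer. Second, every element of a limit set generates a bounded martingale, and the convergence of this martingale produces colourings that can be carried to every phase and back. This use of martingales is in the tradition of the decomposition theory of a single non-homogeneous chain \cite{blackwell,cohn,sonin}. Third, there are only finitely many patterns, so two phases must share one. Splicing the corresponding plans shifts the phase at no cost, and this forces the group to be finite.

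\begin{corollary}\label{cor:main}
Consider a chain of period $p$, and fix $j\geq0$.
\begin{enumerate}
\item[(i)] The sets $\M_{np+j}$ converge, for every $\M_0$.
\item[(ii)] The optimal values $\sup_\sigma E^\sigma_m(J(\pi_{np+j}))$ converge, for every $m\in\Sigma$ and every continuous convex $J\colon\Sigma\to\R$.
\item[(iii)] For a hidden Markov model, the law of the filter $\pi_{np+j}$ converges weakly, for every $m\in\Sigma$.
\end{enumerate}
\end{corollary}

Statement (iii) does not require the filter to be uniquely ergodic. That case is characterised by Chigansky and van Handel~\cite{chigansky}; see also \cite{kaijser}. Two further consequences lie outside the discrete-time probabilistic setting.

\begin{corollary}\label{cor:further}
\textup{(i)} Let $\mathcal Q$ be a non-empty bounded set of rate matrices on $\X$. Let $\RR_t$ be the closure of the set of products $\exp(t_1Q_1)\cdots\exp(t_kQ_k)$ with $k\in\N$, $Q_i\in\mathcal Q$, $t_i\geq0$ and $\sum_it_i=t$. Then $\RR_t$ converges as $t\to\infty$.

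\textup{(ii)} Let $\mathcal F$ be a non-empty compact set of affine maps of a polytope into itself. The sets reachable from a non-empty compact subset by exactly $n$ maps from $\mathcal F$ converge to a periodic cycle.
\end{corollary}

The Bell number in Theorem~\ref{thm:main} reflects the true size of the periods. Let $p_{\max}(d)$ be the largest period of a chain on $d$ states, and $\Lambda(N)$ the largest order of a permutation of $N$ objects.

\begin{theorem}\label{thm:size}
We have $\Lambda(\lceil B_d/d\rceil)\leq p_{\max}(d)\leq d!\,\Lambda(B_{d+1})$. Consequently,
\[
\log\log p_{\max}(d)=\tfrac12\log B_d+O(\log d)=\bigl(\tfrac12+o(1)\bigr)d\log d.
\]
The lower bound already holds for finite sets of rational transition matrices.
\end{theorem}

By comparison, the periods in Theorem~\ref{thm:ag} are at most $\Lambda(d)=\exp((1+o(1))\sqrt{d\log d})$.

\subsection{Independence of the initial state}
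Call a chain \emph{ergodic} if, for every target $\K\subseteq\LL_1$, the sequence $\uE_n(\K\vert m)$ converges to a limit that does not depend on $m$. For a set-chain it is enough to consider singletons $\K$, because $\uE_n(\K\vert m)=\max_{h\in\K}\uE_n(\{h\}\vert m)$ and these functionals are $1$-Lipschitz in $h$. For the imprecise Markov chains of Section~\ref{sec:model} we have $\uE_n(\K\vert m)=m\uT^{n-1}(\max_{h\in\K}\uT h)$, with a point-wise maximum. So we recover the property established in \cite{dchq} and characterised in \cite{hermans}.

\begin{theorem}\label{thm:ergodic}
A chain is ergodic if and only if $\X\acc{0}A$ for every recurrent set $A\subseteq\X$.
\end{theorem}

Upper expectations only see convex hulls. Call a set-chain \emph{set-ergodic} if it satisfies the stronger conclusion of Theorem~\ref{thm:hartfiel}. The next result gives the exact condition that should replace product scrambling.

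\begin{theorem}\label{thm:setergodic}
A set-chain $\T$ is set-ergodic if and only if the following holds. For every recurrent colouring $c$ and every mass function $\nu$ on its colours, the closure of $\bigcup_{n\in\N}\T^n$ contains a matrix in which every row gives mass $\nu(a)$ to $c^{-1}(a)$, for each colour $a$.
\end{theorem}

Both criteria involve limits of arbitrarily long products, whereas being regularly absorbing can be checked by a finite procedure \cite{hermans}. This difference cannot be avoided.

\begin{theorem}\label{thm:undecidable}
Given a finite set $\T$ of rational transition matrices, each of the following is undecidable: \textup{(i)} whether $\T^n$ converges; \textup{(ii)} whether $\T$ is ergodic; \textup{(iii)} whether the convex hull of $\T$ is set-ergodic.
\end{theorem}

The proof is a reduction from the value 1 problem for probabilistic automata, shown to be undecidable by Gimbert and Oualhadj~\cite{gimbert}. Thus a multiple of the period can be written down from $d$ alone, but the period itself is not computable.

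\section{Examples}\label{sec:examples}
\subsection{Chains with long periods}

\begin{example}[Permuting partitions]\label{ex:partitions}
Let $\Pi$ be a set of partitions of $\X$ into exactly $r$ blocks, and let $\gamma$ be any permutation of $\Pi$. Number the blocks of each $a\in\Pi$. Let $H_a$ be the $d\times r$ matrix whose columns are the indicators of the blocks, and $U_a$ the $r\times d$ matrix whose rows are the uniform mass functions on them. Put
\[
T_a=H_aU_{\gamma a}\quad\text{and}\quad\T=\{T_a\colon a\in\Pi\}.
\]
Each $U_aH_b$ is an $r\times r$ transition matrix, and $U_aH_a$ is the identity. If $a\neq b$, then some block of $a$ meets two blocks of $b$. The corresponding row of $U_aH_b$ has Euclidean norm less than one. By Hadamard's inequality there is therefore a $\kappa<1$ such that $|\det U_aH_b|\leq\kappa$ whenever $a\neq b$. Now
\[
U_aT_{b_1}\cdots T_{b_n}H_a=(U_aH_{b_1})(U_{\gamma b_1}H_{b_2})\cdots(U_{\gamma b_n}H_a).
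\]
So $\max_{T\in\T^n}|\det U_aTH_a|$ equals $1$ if $\gamma^na=a$, and is at most $\kappa$ otherwise. If $\T^{np}$ converges, then so does this maximum along the multiples of $p$. It equals $1$ infinitely often, so $\gamma^{np}a=a$ for all large $n$, and $\gamma^pa=a$. Hence \emph{the period of $\T$ is a multiple of the order of $\gamma$}.

For instance, six states have $90$ partitions into three blocks. Cycles of lengths $8$, $9$, $5$, $7$, $11$, $13$, $17$ and $19$ use $89$ of them, and give a period divisible by $116\,396\,280$. A precise chain on six states has period at most $6$.~$\blacklozenge$
\end{example}

\begin{example}[A single upper probability]\label{ex:scalar}
Periods of this size are visible in the upper probability of one state. Use the previous construction on a core of $rk$ states, with $\Pi$ the set of partitions into $r$ blocks of size $k$. It has $N=(rk)!/(k!^rr!)$ elements. The primes up to $\sqrt N$ have sum at most $N$, so we can give $\gamma$ one cycle for each of them. Let $R$ contain one partition from each of these cycles.

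Take a mass function $\nu$ on $\{1,\dots,r\}$ with distinct values, and put $m_a=\nu U_a$. The $m_a$ are distinct, have a common Euclidean norm $\mu$, and satisfy $m_aT_a=m_{\gamma a}$. Since $U_b=H_b^\top/k$, we have $\|mT_b\|_2=\|mH_b\|_2/\sqrt k\leq\|m\|_2$, with equality only if $m$ is constant on the blocks of $b$. So $\|m_aT_b\|_2<\mu$ for $b\neq a$.

Add a start state, a goal state and a sink. For each $a\in R$ add two matrices. One sends the start state to $m_a$. The other sends each core state $x$ to the goal with probability $m_a(x)$. In every matrix, all mass not yet assigned goes to the sink. From the start state, the upper probability of the goal at time $n+2$ is
\[
\max\{m_aT_{b_1}\cdots T_{b_n}m_b^\top\colon a,b\in R,\ b_1,\dots,b_n\in\Pi\}.
\]
This equals $\mu^2$ if one of our primes divides $n$. Otherwise it is at most a constant smaller than $\mu^2$: either some factor decreases the norm, or we are left with the inner product of two different vectors $m_{\gamma^na}$ and $m_b$.

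Suppose this sequence converges along every residue class modulo $p$, and let $D$ be the product of our primes. If one of them, $t$, did not divide $p$, then the class of $1$ modulo $pD/t$ would contain infinitely many multiples of $t$ and infinitely many numbers coprime to $D$. So $D$ divides $p$, and $\log D\sim\sqrt N$ by the prime number theorem. For large $d$, take $k=\lceil\log d\rceil$ and $r=\lfloor(d-3)/k\rfloor$, and pad with unused states. Stirling's formula gives $\log N\sim d\log d$, so $p\geq\exp(d^{(1/2-o(1))d})$.~$\blacklozenge$
\end{example}

\subsection{Two variants that fail}

\begin{example}[Positive contractions]\label{ex:positive}
Choose distinct positive Euclidean unit vectors $u_{N,j}\in\R^2$, for $N\in\N$ and $j\in\Z/N\Z$, that accumulate only at a further positive vector $u$. The matrices $u_{N,j}u_{N,j+1}^\top$ and $uu^\top$ form a compact set $\mathcal B$ of positive matrices of Euclidean operator norm one. For $B\in\mathcal B^n$, the number $u_{N,0}^\top Bu_{N,0}$ is a product of inner products. It can equal $1$ if $N$ divides $n$. Otherwise, its first factor different from $1$ pairs some $u_{N,j}$ with another vector of the family, and is at most a constant $\kappa_N<1$. So if $\mathcal B^{np}$ converged, every $N$ would divide $p$. Positivity and non-expansiveness are therefore not enough.~$\blacklozenge$
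\end{example}

\begin{example}[One unknown matrix]
Let $\T$ consist of the matrices $\left[\begin{smallmatrix}a&1-a\\0&1\end{smallmatrix}\right]$ with $a=1$ or $a=\exp(-2^{-k})$, $k\in\N$. Consider $\{T^n\colon T\in\T\}$ instead of $\T^n$. For $n=2^jp$ with $j\in\N$, the upper left entries include $\exp(-p)$. For $n=3\cdot2^jp$ they lie in $\{1\}\cup\{\exp(-3\cdot2^ip)\colon i\in\Z\}$, which is at positive distance from $\exp(-p)$. So there is no $p$ along whose multiples these sets converge. It matters that the matrix may change with time.~$\blacklozenge$
\end{example}

\section{Conclusions}
Asymptotic periodicity is a property of all finite imprecise Markov models of the kind considered here. It survives arbitrary dependence between the rows, and it does not matter how much is known when a matrix is chosen. Separately specified rows give something else: they keep the periods of upper expectations small, and they make ergodicity decidable.

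Several questions remain. We have found the growth rate of $\log\log p_{\max}(d)$, but not the exact set of periods that occur on $d$ states. Our proof gives no rate of convergence. It also uses that a single agent chooses the moves, so it does not cover a decision maker who plays against an imprecise and partially observed system.

\appendix
\section{Proofs}
We begin with backwards recursion along a plan $(\sigma,V)$. Given $f_v\in\LL_k$ for $v\in V$, define $f_w$ for the proper prefixes $w$ of elements of $V$ by
\begin{equation}\label{eq:recursion}
f_w=\sum_{s\in\Sig}\sigma(w)_sf_{ws}.
\end{equation}
Conditioning on $(X_1,Y_1)$, and using induction on the greatest length of a string in $V$, gives
\begin{equation}\label{eq:root}
f_\square(x)=E_x^\sigma\bigl(f_{Y_{1:\tau}}(X_\tau)\bigr)\quad\text{for all }x\in\X.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:concat}]
By \eqref{eq:phi}, the elements of $\Phi^n\K$ are the maps $f_\square$ obtained from \eqref{eq:recursion} with $V=\Sig^n$ and $f_v\in\K$. Now use \eqref{eq:root}. That $\Phi$ preserves inclusion is clear. The other two claims follow from $\|\sum_sM_sf_s\|\leq\max_s\|f_s\|$ and linearity.
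\end{proof}

\subsection{Clocks and limit families}
A \emph{clock} is a compact abelian group $G$, with a translation-invariant metric $\rho$ and an element $e$ such that $\Z e$ is dense. We use two elementary facts.

First, a non-empty closed subset of $G$ that is closed under addition is a subgroup. Indeed, for $h$ in the subset, choose $n_i$ with $n_{i+1}\geq n_i+2$ such that $n_ih$ converges; then $(n_{i+1}-n_i-1)h\to-h$. Second, every element of $G$ is a cluster point of $(ne)_{n\in\N}$, because the set of cluster points is non-empty, closed and invariant under adding $\pm e$.

A \emph{limit family} over $G$ is a continuous map $g\mapsto\K_g$ from $G$ to the targets in some $\LL_k$, such that $\Phi\K_g=\K_{g+e}$ for all $g\in G$.

\begin{lemma}\label{lem:clock}
For every target $\K$ there is a limit family over some clock such that $\K_0$ is a cluster point of $(\Phi^n\K)$. If $\Phi^p\K_0=\K_0$ for some $p\in\N$, then $\Phi^{np}\K$ converges.
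\end{lemma}

\begin{proof}
The sets $\Phi^n\K$ lie in a fixed closed ball, and the non-empty compact subsets of that ball form a compact metric space. So the set $\Omega$ of cluster points of the sequence is non-empty and compact, and $\Phi$ maps $\Omega$ onto itself. A non-expansive map of a compact metric space onto itself is an isometry \cite{freudenthal}. By the Arzel\`a--Ascoli theorem, the isometries of $\Omega$ form a compact group under the uniform metric, which is translation-invariant. Let $e$ be the restriction of $\Phi$ to $\Omega$, and $G$ the closure of the subgroup it generates. Fix $\K_0\in\Omega$ and let $\K_g$ be its image under $g$. This is a limit family.

There is a $j\in\{0,\dots,p-1\}$ such that $\K_0$ is a cluster point of $(\Phi^{np+j}\K)_n$. If $\Phi^p\K_0=\K_0$, then $\dist(\Phi^{np+j}\K,\K_0)$ is non-increasing in $n$, so it tends to zero. Now apply $\Phi^{p-j}$.
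\end{proof}

Fix a clock $G$. For colourings $c,c'$ and $g\in G$, write $c\gacc{g}c'$ if for every $\epsilon>0$ there is a plan with
\begin{equation}\label{eq:gaccess}
P_x^\sigma\bigl(\rho(\tau e,g)<\epsilon\text{ and }c'(X_\tau)=c(x)\bigr)\geq1-\epsilon\quad\text{for all }x\in\dom c.
\end{equation}
This relation has the following properties. The first follows by carrying out one plan after another, and the others directly from the definition.
\begin{enumerate}
\item[(A1)] If $c\gacc{g}c'$ and $c'\gacc{h}c''$, then $c\gacc{g+h}c''$.
\item[(A2)] The set of $g$ such that $c\gacc{g}c'$ is closed.
\item[(A3)] If $c\gacc{g}c'$, then every colour of $c$ is a colour of $c'$.
\item[(A4)] If $c\gacc{g}c'$, then $\theta\circ c\gacc{g}\theta\circ c'$ for every map $\theta$ on the colours of $c'$.
\end{enumerate}

One clock is of special use. Let $\Zhat$ be the closure of the diagonal copy of $\Z$ in $\prod_{\ell\in\N}\Z/\ell\Z$, with $e=1$. The kernels of its projections onto the groups $\Z/\ell\Z$ form a neighbourhood base at zero. For this clock and $n\in\Z$,
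\begin{equation}\label{eq:profinite}
c\gacc{ne}c'\quad\Longleftrightarrow\quad c\acc{n}c'.
\end{equation}
Indeed, the only difference is that \eqref{eq:gaccess} tolerates a wrong residue of $\tau$ as part of the error. The strings of the cut on which this happens can be prolonged to the right residue.

We say that a target \emph{extends} a colouring $c$ if one of its elements agrees with $c$ on $\dom c$.

\begin{lemma}\label{lem:transfer}
Let $(\K_g)$ be a limit family. If $c\gacc{g}c'$ and $\K_h$ extends $c'$, then $\K_{g+h}$ extends $c$.
\end{lemma}

\begin{proof}
Let $C$ bound the norms of all elements of all sets in the family. Let $\omega(\epsilon)$ be the supremum of $\dist(\K_{h'},\K_h)$ over $\rho(h',h)<\epsilon$, so that $\omega(\epsilon)\to0$ as $\epsilon\to0$. Take $f'\in\K_h$ that agrees with $c'$, and a plan $(\sigma,V)$ that satisfies \eqref{eq:gaccess}. For $v\in V$, let $f_v$ be an element of $\K_{g+h-|v|e}$ nearest to $f'$, where $|v|$ is the length of $v$.

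The recursion \eqref{eq:recursion} gives $f_w\in\K_{g+h-|w|e}$ for all prefixes $w$, so $f_\square\in\K_{g+h}$. On the event in \eqref{eq:gaccess} we have $|f_{Y_{1:\tau}}(X_\tau)-c(x)|\leq\omega(\epsilon)$. Elsewhere this difference is at most $2C$, by (A3). So \eqref{eq:root} gives $|f_\square(x)-c(x)|\leq\omega(\epsilon)+2C\epsilon$ for $x\in\dom c$. Let $\epsilon\to0$ and use the compactness of $\K_{g+h}$.
\end{proof}

\subsection{Persistent colourings}
Call $c$ \emph{persistent} for $G$ if for every $g\in G$ there is a colouring $c'$ with $c\gacc{g}c'\gacc{-g}c$. In that case $G_c=\{h\in G\colon c\gacc{h}c\}$ contains $0$, and it is a subgroup by (A1) and (A2). By (A4) it depends only on the pattern of $c$. Let $t(c)$ be the least $n\in\N$ with $ne\in G_c$, or $\infty$ if there is none.

\begin{lemma}\label{lem:count}
All persistent colourings have finite $t(c)$. The least common multiple $p_G$ of these numbers divides $d!\,q$, where $q$ is the order of a permutation of $B_{d+1}$ objects.
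\end{lemma}

\begin{proof}
For $t\in\N\cup\{\infty\}$, let $N_t$ be the number of patterns of persistent colourings with $t(c)=t$. Then $\sum_tN_t<B_{d+1}$. Suppose $N_t>0$, and take a persistent $c$ with $t(c)=t$. For each $n\geq0$ choose $c_n$ such that $c\gacc{ne}c_n\gacc{-ne}c$. By (A1), each $c_n$ is persistent and $G_{c_n}=G_c$. By (A3), it has the same set of colours as $c$.

Two of $c_0,\dots,c_{N_t}$ must have the same pattern, say $c_i$ and $c_j$ with $i<j$. Then $c_j=\theta\circ c_i$ for a permutation $\theta$ of the colours, of which there are at most $d$. Put $q_t=j-i\leq N_t$. By (A1), $c_i\gacc{q_te}\theta\circ c_i$. By (A4), $\theta^a\circ c_i\gacc{q_te}\theta^{a+1}\circ c_i$ for all $a\geq0$. Since $\theta^{d!}$ is the identity, we find that $d!\,q_te\in G_c$. So $t$ is finite and divides $d!\,q_t$.

Finally, $\sum_tq_t<B_{d+1}$. So the least common multiple $q$ of the $q_t$ is the order of a permutation of $B_{d+1}$ objects.
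\end{proof}

The next lemma produces persistent colourings, and is the main step. Take a limit family $(\K_g)$, an element $f\in\K_0$ and a mass function $m$. Because $\K_{-ne}=\Phi\K_{-(n+1)e}$, we can recursively choose a policy $\sigma$ and maps $f_w\in\K_{-|w|e}$ such that $f_\square=f$ and \eqref{eq:recursion} holds for \emph{all} strings $w$. Write $P=P_m^\sigma$ and $E=E_m^\sigma$. Let $\pi_w$ be the conditional mass function of $X_{|w|}$ given $Y_{1:|w|}=w$, chosen arbitrarily if this event is null. Put
\[
\xi_w=(|w|e,\pi_w,f_w)\quad\text{and}\quad\xi_n=\xi_{Y_{1:n}}.
\]
These points lie in the compact space $Z=G\times\Sigma\times\bigcup_g\K_g$, on which we use the maximum of the three metrics. For $z=(g,\pi,\phi)\in Z$, let $c_z$ be the restriction of $\phi$ to $\supp\pi$. This is a colouring with colours in $\R^k$.

\begin{lemma}\label{lem:key}
With $P$-probability one, every cluster point $z=(g,\pi,\phi)$ of $(\xi_n)$ has $\phi\in\K_{-g}$ and a persistent colouring $c_z$.
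\end{lemma}

\begin{proof}
That $\phi\in\K_{-g}$ follows from $f_w\in\K_{-|w|e}$ and the continuity of the family.

By \eqref{eq:recursion}, $W_n=f_{Y_{1:n}}(X_n)$ is a bounded martingale for the filtration generated by states and signals together. It converges almost surely, so the bounded variables $D_n=\sup_{i,j\geq n}|W_i-W_j|$ decrease to zero almost surely. The sequence $E(D_n\vert Y_{1:n})$ is a non-negative supermartingale for the filtration of the signals, and its mean tends to zero. Therefore
\begin{equation}\label{eq:osc}
E(D_n\vert Y_{1:n})\to0\quad\text{almost surely}.
\end{equation}
Fix a countable base of open sets of $Z$. For $U$ in this base, let $A_U$ be the event that $\xi_n\in U$ infinitely often. It is determined by the signals, so L\'evy's zero--one law gives
\begin{equation}\label{eq:levy}
P(A_U\vert Y_{1:n})\to1\quad\text{almost surely on }A_U.
\end{equation}
Fix a signal sequence $y$ whose prefixes all have positive probability, and along which \eqref{eq:osc} holds, as well as \eqref{eq:levy} for each $U$ with $y\in A_U$. Almost every $y$ qualifies. We claim that any two cluster points $z=(g,\pi,\phi)$ and $z'=(g',\pi',\phi')$ of $(\xi_{y_{1:n}})$ satisfy
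\begin{equation}\label{eq:communicate}
c_z\gacc{g'-g}c_{z'}.
\end{equation}
This will prove the lemma. Indeed, for any $h\in G$, the element $g+h$ is a cluster point of $(ne)$. By compactness there is a cluster point $z'$ with $g'=g+h$. Applying \eqref{eq:communicate} in both directions gives $c_z\gacc{h}c_{z'}\gacc{-h}c_z$.

To prove the claim, let $\alpha$ be the least positive value of $\pi$. Choose $\beta>0$ such that $|\phi(x)-\phi'(x')|<\beta$ implies $\phi(x)=\phi'(x')$, for all $x,x'\in\X$. Let $0<\eta<\min\{\alpha/2,\beta/3\}$. Take a basic open set $U$ that contains $z'$ and lies in the open ball of radius $\eta$ around it. Then $y\in A_U$. So there is a prefix $w=y_{1:n}$ such that $\xi_w$ is at distance less than $\eta$ from $z$, and
\[
E(D_n\vert Y_{1:n}=w)<\eta,\qquad P(A_U\vert Y_{1:n}=w)>1-\eta.
\]
Choose $N$ so large that, given $Y_{1:n}=w$, one of $\xi_{n+1},\dots,\xi_{n+N}$ lies in $U$ with probability greater than $1-\eta$. Consider the plan that uses the policy $\sigma_w$ and stops at the first non-empty string $v$ for which $\xi_{wv}\in U$ or $|v|=N$. Let $\tau$ be its duration on the signals $Y_{n+1},Y_{n+2},\dots$. Given $Y_{1:n}=w$, we bound the probabilities of three events.
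\begin{enumerate}
\item[(a)] The event $\xi_{n+\tau}\notin U$ has probability at most $\eta$.
\item[(b)] The event that $\xi_{n+\tau}\in U$ and $X_{n+\tau}\notin\supp\pi'$ has probability at most $\eta$. For if the plan stops at $v$ with $\xi_{wv}\in U$, then the state has conditional mass function $\pi_{wv}$, and $|\pi_{wv}-\pi'|<\eta$.
\item[(c)] The event $D_n\geq\beta/3$ has probability at most $3\eta/\beta$, by Markov's inequality.
\end{enumerate}
Outside these events we have $\rho(\tau e,g'-g)<2\eta$ and $X_{n+\tau}\in\dom c_{z'}$. Moreover,
\[
|\phi'(X_{n+\tau})-\phi(X_n)|\leq\eta+|W_{n+\tau}-W_n|+\eta<\beta,
\]
so $\phi'(X_{n+\tau})=\phi(X_n)$.

Now let $x\in\dom c_z$. Since $\pi_w(x)\geq\alpha/2$, conditioning further on $X_n=x$ multiplies the three bounds by at most $2/\alpha$. By the restart property, our plan satisfies
\[
P_x^{\sigma_w}\bigl(\rho(\tau e,g'-g)<2\eta\text{ and }c_{z'}(X_\tau)=c_z(x)\bigr)
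\geq1-\frac{2\eta}{\alpha}\Bigl(2+\frac3\beta\Bigr).
\]
The plan does not depend on $x$, and $\alpha$ and $\beta$ do not depend on $\eta$. Letting $\eta\to0$ proves \eqref{eq:communicate}.
\end{proof}

\begin{lemma}\label{lem:periodic}
Every limit family over a clock $G$ satisfies $\Phi^{p_G}\K_0=\K_0$.
\end{lemma}

\begin{proof}
Let $h$ be $p_Ge$ or $-p_Ge$, so that $c\gacc{h}c$ for every persistent $c$. We show that $\K_0\subseteq\K_h$. Take $f\in\K_0$, and make the construction preceding Lemma~\ref{lem:key} with $m$ uniform. The function
\[
\Delta(g,\pi,\phi)=\min_{\psi\in\K_{h-g}}\sum_{x\in\X}\pi(x)\,|\psi(x)-\phi(x)|
\]
is continuous on $Z$. By Lemma~\ref{lem:key}, almost surely every cluster point $z=(g,\pi,\phi)$ of $(\xi_n)$ has $c_z\gacc{h}c_z$, and $\K_{-g}$ extends $c_z$. By Lemma~\ref{lem:transfer}, $\K_{h-g}$ then also extends $c_z$, which means that $\Delta(z)=0$. As $Z$ is compact, $\Delta(\xi_n)\to0$ almost surely. By bounded convergence, $E(\Delta(\xi_n))\to0$.

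For $w\in\Sig^n$, let $\psi_w\in\K_{h-ne}$ attain the minimum in $\Delta(\xi_w)$. Put $f^{(n)}(x)=E_x^\sigma(\psi_{Y_{1:n}}(X_n))$. By Proposition~\ref{prop:concat}, $f^{(n)}\in\Phi^n\K_{h-ne}=\K_h$. By \eqref{eq:root}, $f(x)=E_x^\sigma(f_{Y_{1:n}}(X_n))$. Hence
\[
\frac1d\sum_{x\in\X}|f^{(n)}(x)-f(x)|
\leq E\bigl(|\psi_{Y_{1:n}}(X_n)-f_{Y_{1:n}}(X_n)|\bigr)=E(\Delta(\xi_n))\to0.
\]
Since $\K_h$ is closed, $f\in\K_h$.

We now have $\K_0\subseteq\K_{p_Ge}$ and $\K_0\subseteq\K_{-p_Ge}$. Applying $\Phi^{p_G}$ to the second inclusion gives $\K_{p_Ge}\subseteq\K_0$.
\end{proof}

\subsection{The period}
To show that the period is minimal, we need targets that detect a given recurrent colouring $c$. Rename its $r$ colours as the standard basis vectors of $\R^r$, and extend it by zero to $\bar c\in\LL_r$. The \emph{yield} of a plan is the map $x\mapsto E_x^\sigma(\bar c(X_\tau))$. For $\ell\in\N$ and $j\in\Z$, let $\HH_j^\ell$ be the closure of the set of yields of plans whose duration is always congruent to $j$ modulo $\ell$. This is a target. The coordinates of a yield are the probabilities of ending in each colour, so
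\begin{equation}\label{eq:detect}
c\acc{j}c\quad\Longleftrightarrow\quad\HH_j^\ell\text{ extends }c\text{ for every }\ell\in\N.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $c$ be recurrent. Then $\Phi\HH_j^\ell\subseteq\HH_{j+1}^\ell$, and $\Phi^{n\ell}\HH_0^\ell$ extends $c$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Making a move $M$, and following signal $s$ by a plan with yield $f_s$, is a plan with yield $\sum_sM_sf_s$. Taking closures gives the inclusion.

Take a plan with duration divisible by $\ell$ that takes $c$ to $c$ with error $\epsilon$, and carry it out $n+1$ times. The resulting plan has error $(n+1)\epsilon$, and its duration is a multiple of $\ell$ greater than $n\ell$. What remains of it after any $n\ell$ signals is a plan with yield in $\HH_0^\ell$. So its own yield lies in $\Phi^{n\ell}\HH_0^\ell$. Let $\epsilon\to0$ and use compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
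Let $\hat p=p_{\Zhat}$. Given a target $\K$, take the clock $G$ and the cluster point $\K_0$ from Lemma~\ref{lem:clock}. By Lemma~\ref{lem:periodic}, $\Phi^{p_G}\K_0=\K_0$. So $j\mapsto\Phi^j\K_0$ is defined on $\Z/p_G\Z$. Composing with the projection of $\Zhat$ onto this group gives a limit family over $\Zhat$. A second application of Lemma~\ref{lem:periodic} shows that $\Phi^{\hat p}\K_0=\K_0$. By Lemma~\ref{lem:clock}, $\Phi^{n\hat p}\K$ converges.

Next, let $p'$ be any natural number such that $\Phi^{np'}\K$ converges for all targets $\K$. Let $c$ be recurrent and $\ell\in\N$. The distance between $\Phi^{n\ell p'}\HH_0^\ell$ and $\Phi^{n\ell p'+p'}\HH_0^\ell$ tends to zero. By Lemma~\ref{lem:detect}, the first set extends $c$ and the second is contained in the compact set $\HH_{p'}^\ell$. So $\HH_{p'}^\ell$ extends $c$, and \eqref{eq:detect} gives $c\acc{p'}c$. The integers $n$ with $c\acc{n}c$ form a subgroup of $\Z$, by \eqref{eq:profinite}, (A1) and (A2). Hence the period of $c$ is finite and divides $p'$.

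This applies to $p'=\hat p$. So all periods are finite, $p$ divides $\hat p$, and (ii) holds. Conversely, by \eqref{eq:profinite}, a colouring that is persistent for $\Zhat$ is recurrent with period $t(c)$. So $\hat p$ divides $p$. Thus $p=\hat p$, which proves (i), and (iii) is Lemma~\ref{lem:count}. The last statement follows from $\T^n=\Phi^n\{I\}$ and $\Phi^n\K=\T^n\K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $\Phi$ is continuous, $\Phi^{np+j}\K$ converges for every $\K$. Taking $\K=\{I\}$ gives (i). By \eqref{eq:upper}, (ii) holds for maxima of finitely many linear functions, and these approximate every continuous convex function on $\Sigma$ uniformly. For a hidden Markov model there is only one policy, so (ii) extends to differences of convex functions. These include all polynomials, which are dense among the continuous functions on $\Sigma$. This gives (iii).
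\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
(i) We have $\RR_{s+t}=\RR_s\RR_t$. Let $L=p_{\max}(d)!$. For every $\delta>0$, the sequence $\RR_{n\delta}=(\RR_{\delta/L})^{nL}$ converges by Theorem~\ref{thm:main}. With $C=\sup_{Q\in\mathcal Q}\|Q\|$, every element of $\RR_s$ is within $Cs$ of $I$, so $\dist(\RR_{t+s},\RR_t)\leq Cs$. Hence $\limsup_{t,t'\to\infty}\dist(\RR_t,\RR_{t'})\leq2C\delta$ for every $\delta>0$, and $\RR_t$ converges.

(ii) Let $v_x$, $x\in\X$, be the vertices, and put $b(m)=\sum_xm(x)v_x$. Let $\T$ be the compact set of transition matrices $T$ for which some $F\in\mathcal F$ satisfies $b(mT)=F(b(m))$ for all $m\in\Sigma$. Every $F$ arises in this way, since each $F(v_x)$ is a convex combination of vertices. So the set reachable from $C_0$ in $n$ steps is $b(b^{-1}(C_0)\T^n)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
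The upper bound is Theorem~\ref{thm:main}(iii). For some $r$, at least $B_d/d$ partitions of $\X$ have exactly $r$ blocks, so Example~\ref{ex:partitions} gives the lower bound. The asymptotic formula follows from Landau's theorem $\log\Lambda(N)\sim\sqrt{N\log N}$ \cite{landau} and the standard estimates $B_d\leq B_{d+1}\leq(d+1)B_d$ and $\log B_d\sim d\log d$.
\end{proof}

\subsection{Ergodicity}
In the next two proofs we write $\K_j=\lim_n\Phi^{np+j}\K$ for $j\in\Z$. As above, this cycle defines a limit family over $\Zhat$, and so does each of its shifts. Colourings that are persistent for $\Zhat$ are recurrent.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Suppose that $\X\acc{0}A$ for all recurrent sets $A$, and take $\K\subseteq\LL_1$. The number $\max_{f\in\K_j}\max f$ is non-increasing and periodic in $j$, so it is a constant $\lambda$. Choose $f\in\K_0$ and $x$ with $f(x)=\lambda$, and apply Lemma~\ref{lem:key} with $m=\delta_x$. The martingale $W_n$ is at most $\lambda$ and has mean $\lambda$, so $W_n=\lambda$ almost surely. Hence $\pi_wf_w=\lambda$ for every string $w$ of positive probability.

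We obtain a cluster point $z=(g,\pi,\phi)$ with $c_z$ recurrent, $\phi\in\K_{-g}$, $\phi\leq\lambda$ and $\pi\phi=\lambda$. So $\phi=\lambda$ on $A=\supp\pi$, and $A$ is a recurrent set. Since trivially $\X\acc{n}\X$, we have $\X\acc{n}A$ for every $n\in\Z$. By Lemma~\ref{lem:transfer}, with the single colour renamed as $\lambda$, every set of the cycle contains the constant map $\lambda$. Therefore $\uE_n(\K\vert m)\to\lambda$ for every $m$.

Conversely, let the chain be ergodic, $A$ a recurrent set and $\ell\in\N$. Form $\HH_0^\ell\subseteq\LL_1$ for the colouring $A$. Its elements take values in $[0,1]$. By Lemma~\ref{lem:detect}, $\uE_{n\ell}(\HH_0^\ell\vert\delta_x)=1$ for $x\in A$ and all $n$. So $\uE_{n\ell}(\HH_0^\ell\vert m)\to1$ for the uniform $m$ as well. As $\Phi^{n\ell}\HH_0^\ell\subseteq\HH_0^\ell$, the constant map $1$ belongs to $\HH_0^\ell$. This holds for every $\ell$, which means that $\X\acc{0}A$.
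\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:setergodic}]
Take $\K=\{I\}$, so that $\K_j=\lim_n\T^{np+j}$.

Assume the condition. Let $\M_\infty=\bigcup_j\Sigma\K_j$, and take $\mu=mf$ in this set, with $m\in\Sigma$ and $f\in\K_j$. Apply Lemma~\ref{lem:key} to $f$ and $m$, after shifting the cycle. There is only one signal, so $\pi_wf_w=\mu$ for all $w$. We obtain $\pi$, and a matrix $\phi$ in one of the sets of the cycle, such that $\pi\phi=\mu$ and the restriction $c$ of $\phi$ to $\supp\pi$ is recurrent.

Let $\nu$ be the law of $c$ under $\pi$. The condition provides products $T_i$ whose limit $T$ satisfies $T\phi=\one\mu$. Given any $j'$, choose products $T_i'$ of such lengths that $T_i'T_i\phi\in\K_{j'}$. Since
\[
\|T_i'T_i\phi-\one\mu\|\leq\|T_i\phi-\one\mu\|\to0,
\]
we find that $\one\mu\in\K_{j'}$. So $\M_0\K_{j'}=\M_\infty$ for all $\M_0$ and $j'$, and $\T$ is set-ergodic.

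Conversely, let $\T$ be set-ergodic with limit $\M_\infty$, so that $m\K_0=\M_\infty$ for all $m$. Let $\mu\in\M_\infty$ have the largest Euclidean norm. Taking $m$ uniform, we see that $\mu$ is the average of the rows of some $T\in\K_0$. These rows all lie in $\M_\infty$, so $T=\one\mu$ by the strict convexity of the squared Euclidean norm.

Now let $c$ be recurrent and $\nu$ a mass function on its colours. Take $m$ that gives mass $\nu(a)$ to each $c^{-1}(a)$. There are products $T_i$ that take $c$ to $c$, with lengths tending to infinity and errors tending to zero. Any cluster point $\mu'$ of $(mT_i)$ lies in $\M_\infty$ and gives mass $\nu(a)$ to each $c^{-1}(a)$. Write $\mu'=\mu T'$ with $T'\in\K_0$. Then $TT'=\one\mu'$ is a limit of products and has the required rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
A probabilistic automaton consists of a finite state set $Q$, an initial state $q_0$, a set $F\subseteq Q$ and finitely many rational transition matrices on $Q$. Its value $v$ is the supremum, over all finite products of these matrices, of the probability of going from $q_0$ to $F$. It is undecidable whether $v=1$ \cite{gimbert}.

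Put $\X=Q\cup\{u_0,u_1,\bot\}$, with three new states. In the following matrices, every state whose row is not described is sent to $\bot$.
\begin{itemize}
\item The automaton's matrices act on $Q$ as given, and $\mathsf{wait}$ acts on $Q$ as the identity.
\item The matrix $\mathsf{jump}_{ij}$ sends $u_i$ to $u_j$, for $i,j\in\{0,1\}$.
\item The matrix $\mathsf{enter}$ sends $u_0$ to $q_0$.
\item The matrix $\mathsf{reset}$ sends every state, including $\bot$, to $q_0$.
\item For each $x\in\X$, the matrix $\mathsf{exit}_x$ sends every state of $F$ to $x$.
\end{itemize}
Let $\T$ consist of all of these except $\mathsf{jump}_{00}$ and $\mathsf{jump}_{11}$, and let $\mathcal C$ be its convex hull. We show that each of the three properties is equivalent to $v=1$.

Suppose that $v<1$, and start in $u_0$. At even times the upper probability of $u_0$ is $1$. We claim that at odd times it is at most $v$. Alternating $\mathsf{jump}_{01}$ and $\mathsf{jump}_{10}$ throughout ends in $u_1$. For any other sequence, consider the moment just after the last $\mathsf{reset}$ or, if there is none, just after the first departure from this alternation. All mass is then in $q_0$, or all of it is in $\bot$, and $\bot$ is absorbing from then on. From $q_0$, the mass stays in $Q$ until a matrix outside the first item of the list is used. That matrix sends at least $1-v$ of it to $\bot$. This proves the claim.

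So this upper probability does not converge. By multilinearity it is the same for $\mathcal C$ as for $\T$. Hence all three properties fail.

Suppose that $v=1$. Let $\mathcal P_n$ be the set of products of $n$ elements of $\T$ with at least one factor that is not a jump. Each such factor is unchanged when multiplied by $\mathsf{wait}$: on the left for the exits, and on the right for the others. So $\mathcal P_n\subseteq\mathcal P_{n+1}$, and $\mathcal P_n$ converges to the closure $\mathcal P$ of the union of these sets. Choose products $S_k$ of the automaton's matrices whose acceptance probabilities tend to $1$. Then
\[
\mathsf{enter}\,S_k\,\mathsf{exit}_{u_j}\to\mathsf{jump}_{0j}
\quad\text{and}\quad
\mathsf{reset}\,S_k\,\mathsf{exit}_x\to\one\delta_x.
\]
Also $\mathsf{jump}_{1j}=\mathsf{jump}_{10}\mathsf{jump}_{0j}$. So $\mathcal P$ contains all four jumps and all matrices $\one\delta_x$. A product of jumps is a jump or $\one\delta_\bot$, whence $\mathcal P_n\subseteq\T^n\subseteq\mathcal P$. It follows that $\T^n\to\mathcal P$, and that $\uE_n(\{h\}\vert m)\to\max h$ for all $h$ and $m$. So (i) and (ii) hold.

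Finally, as $k\to\infty$, the matrices $\mathsf{reset}^iS_k\sum_x\mu(x)\mathsf{exit}_x$ tend to $\one\mu$, uniformly in $i\in\N$ and $\mu\in\Sigma$. Hence $\M_0\mathcal C^n\to\Sigma$ for every $\M_0$, and (iii) holds.
\end{proof}

\end{document}
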